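\documentclass[10pt,oneside]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\bB}{{\mathbf B}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
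\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Operator Riccati Equation at Arbitrary Coupling]
{Existence of Solutions to the Operator Riccati Equation at Arbitrary Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Operator Riccati equation, graph subspaces, block diagonalization, von Neumann algebras, Fuglede--Kadison determinant}
\subjclass{Primary 47A62, 47A15; Secondary 46L10, 47A55, 03E15}

\begin{document}

\begin{abstract}
We prove existence theorems for closed densely defined solutions to the self-adjoint Riccati equation $A_1X-XA_0-XVX+V^*=0$ with no bound on $V$ and no separation of the spectra of $A_0$ and $A_1$. All equations with coefficients in a von Neumann algebra are solvable if and only if the algebra has no summand of type $\mathrm I_\infty$ with finite commutant. In a finite algebra there is always an affiliated solution, and it obeys a sharp estimate independent of the coefficients. The equations associated with a fixed self-adjoint operator are solvable for all decompositions of the space if and only if its spectrum is pure point. For simple continuous spectrum the set of solvable equations is not even Borel.
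\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

The subject of this article is the existence problem for the operator Riccati equation. Let a bounded self-adjoint operator on a separable Hilbert space $\fH=\fH_0\oplus\fH_1$ be written as
\begin{equation}\label{B}
\bB=\begin{pmatrix}A_0&V\\ V^*&A_1\end{pmatrix}.
\end{equation}
Kostrykin, Makarov, and Motovilov \cite{KMM} defined closed densely defined solutions $X$, acting from $\fH_0$ to $\fH_1$, to the equation
\begin{equation}\label{Ric}
A_1X-XA_0-XVX+V^*=0,
\end{equation}
and identified them with the $\bB$-invariant graph subspaces. Each solution gives a block diagonalization of $\bB$. Their criterion tells whether a given invariant subspace comes from a solution. It leaves open whether such a subspace exists.

For matrices a solution can always be built from eigenvectors of $\bB$, as in \cite{Potter}. In infinite dimensions the general existence theorems known to us restrict the position of $\spec(A_0)$ relative to $\spec(A_1)$. Either one set lies to the left of the other \cite{ALT,KMM2}, or the two sets are at a distance $d>0$ and $V$ is small in comparison with $d$ \cite{AMM,Motovilov}. For instance, $\|V\|<0.694\,d$ suffices in general \cite{Seelmann}, and $\|V\|<\sqrt2\,d$ suffices if one set lies in a gap of the other (see \cite{KMM3}, and \cite{BM} for recent estimates). Some hypothesis is needed: if $\dim\fH_1=1$, a closed solution requires an eigenvalue of $\bB$ (see \cite{KM}).

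We show that for large classes of equations neither the size of $V$ nor the position of the spectra matters. These classes are described by a von Neumann algebra $\cM$ containing $\bB$ and the projection onto $\fH_0$. We prove that \emph{all Riccati equations with coefficients in $\cM$ are solvable if and only if $\cM$ has no direct summand of type $\mathrm I_\infty$ with finite commutant} (Theorem \ref{classification}).

The central case is that of an algebra with a faithful normal tracial state $\tau$. It includes periodic, quasi-periodic, and random lattice operators of any spectral type. For every $\eps>0$ we find a solution affiliated with $\cM$ such that
\begin{equation}\label{main}
\tau\bigl(\log(I+s^2X^*X)\bigr)\le(1+\eps)\log(1+s)\qquad\text{for all } s>0
\end{equation}
(Theorem \ref{finite} and Corollary \ref{finite:Ric}). The right-hand side does not depend on the coefficients. The estimate is sharp: for some equations every affiliated solution gives equality with $\eps=0$.

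In a semifinite algebra we determine the operators $\bB$ for which an affiliated solution exists for every decomposition of $\fH$ (Theorem \ref{semifinite}). In the algebra of all bounded operators these are the operators with pure point spectrum. More generally, the point spectrum never obstructs solvability (Theorem \ref{reduction}). For continuous spectrum we prove solvability for two open scattering channels of infinite multiplicity and for rank one couplings of two infinite systems (Theorems \ref{scattering} and \ref{rankone}).

These results have two limitations, and both are unavoidable. The solutions are in general unbounded (Example \ref{free} and Proposition \ref{bounded}). Also, we give no test for an individual equation with simple continuous spectrum. No Borel test exists, because the solvable equations then form a complete analytic set (Theorem \ref{analytic}).

Several ideas come from elsewhere. The proof of \eqref{main} carries the maximal volume principle of matrix theory \cite{GTZ} over to the Fuglede--Kadison determinant. It uses the variational principle of Borwein and Preiss \cite{BP} and the familiar averaging over partitions in a maximal abelian subalgebra (cf.\ \cite{Popa}). The closest earlier result is the completeness theorem of Lyons for determinantal measures \cite[Theorem 7.11]{Lyons}. Applied to a subspace of $\ell^2$ and to its orthogonal complement, it gives the geometric fact behind the existence part of Corollary \ref{pp}. We have not seen it used for the Riccati equation, and our proofs do not depend on it.

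Section \ref{sec:2} restates the equation in terms of projections. Finite algebras are treated in Section \ref{sec:3}, and semifinite algebras and point spectrum in Section \ref{sec:4}. Section \ref{sec:5} deals with continuous spectrum. The classification of algebras and the descriptive result are proved in Section \ref{sec:6}.

Hilbert spaces are complex and separable, and inner products are linear in the first argument. Projections are orthogonal, $P^\perp=I-P$, and $P\wedge Q$ is the projection onto $\Ran P\cap\Ran Q$. A \emph{symmetry} is a self-adjoint unitary operator. We write $\EE_\bB$ for the spectral measure of $\bB$, and $E_p$, $E_c$ for the projections onto its pure point and continuous subspaces. For von Neumann algebras and direct integrals we refer to \cite{KR}.

\section{Graph Subspaces and the Riccati Equation}\label{sec:2}

In this section we fix the terminology and recall what we need from \cite{KMM}.

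\begin{definition}
Let $P$ be a projection in $\fH$. A projection $Q$ is called \emph{independent} if $Q\wedge P^\perp=0$, and \emph{co-independent} if $Q\wedge P=0$. It is called a \emph{graph projection} for $P$ if $Q$ is independent and $Q^\perp$ is co-independent.
\end{definition}

Passing to orthogonal complements, we see that $Q$ is independent iff $\Ran QP$ is dense in $\Ran Q$. Likewise, $Q^\perp$ is co-independent iff $\Ran PQ$ is dense in $\Ran P$. For a graph projection, the polar decomposition of $PQ$ shows that $P$ and $Q$ are equivalent in any von Neumann algebra containing both.

\begin{hypothesis}\label{hyp}
The operator $\bB$ is bounded and self-adjoint, $P$ is a projection, $\fH_0=\Ran P$, and $\fH_1=\Ran P^\perp$. The operators $A_0$, $A_1$, $V$ are defined by \eqref{B}.
\end{hypothesis}

A \emph{solution} to \eqref{Ric} is a closed densely defined operator $X$ from $\fH_0$ to $\fH_1$ such that $A_0+VX$ maps the domain of $X$ into itself and $X(A_0+VX)x=(A_1X+V^*)x$ on that domain. A projection is called \emph{invariant} if it commutes with $\bB$.

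\begin{theorem}[{\cite{Halmos}, \cite[Theorems 3.2 and 4.4]{KMM}}]\label{dictionary}
A projection $Q$ is a graph projection for $P$ iff $\Ran Q$ is the graph of a closed densely defined operator $X$ from $\Ran P$ to $\Ran P^\perp$. Under Hypothesis \ref{hyp}, this operator is a solution to \eqref{Ric} iff $Q$ is invariant.
\end{theorem}

We say that the equation has \emph{coefficients in} a von Neumann algebra $\cM$ if $\bB,P\in\cM$. A solution is \emph{affiliated} with $\cM$ if its graph projection belongs to $\cM$.

\begin{lemma}\label{sum}
Let $J=2P-I$, $D=2Q-I$, and $C=(J+D)/2$. Then $Q$ is a graph projection iff $C$ is injective. In this case
\begin{equation}\label{C2}
C^2=(I+X^*X)^{-1}\oplus(I+XX^*)^{-1}.
\end{equation}
In particular, $X$ is bounded iff $J+D$ has a bounded inverse.
\end{lemma}

\begin{proof}
The equality $Cx=0$ means that $Px=Q^\perp x$, and also that $P^\perp x=Qx$. Hence $\Ker C=\Ran(P\wedge Q^\perp)\oplus\Ran(P^\perp\wedge Q)$. Next, $C^2=PQP+P^\perp Q^\perp P^\perp$. The formula for the projection onto a graph \cite[Section 3]{KMM}, applied to $X$ and to $-X^*$, gives \eqref{C2}.
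\end{proof}

\begin{remark}
Since $CJ=DC$ and $C^2$ commutes with $J$, the symmetry $\sgn C$ interchanges $P$ and $Q$. Thus, for any solution, the direct rotation $U=(\sgn C)J$ of Davis \cite{Davis} makes $U^*\bB U$ block diagonal. This holds whether or not $X$ is bounded.
\end{remark}

\section{Finite von Neumann Algebras}\label{sec:3}

In this section $\cM$ has a faithful normal tracial state $\tau$, and $\|T\|_2^2=\tau(T^*T)$. The operator $X^*X$ is extended by zero to $\Ran P^\perp$.

\begin{theorem}\label{finite}
Let $\cA$ be a maximal abelian von Neumann subalgebra of $\cM$, let $P\in\cM$ be a projection, and let $0<\eps<1$. Then $\cA$ contains a graph projection for $P$ whose operator $X$ satisfies \eqref{main}.
\end{theorem}

We use the following facts from \cite{FK} and \cite[Section 2]{HS}. The closed densely defined operators affiliated with $\cM$ form a $*$-algebra. Those with $\tau(\log^+|T|)<\infty$ form a subalgebra. On this subalgebra the logarithm of the determinant,
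\[
L(T)=\tau(\log|T|)\in[-\infty,\infty),
\]
satisfies $L(ST)=L(S)+L(T)$. If $\|T\|<1$, then $L(I+T)=\operatorname{Re}\tau(\log(I+T))$.

Put $J=2P-I$ and
\[
\cK=\{D\in\cA\mid D=D^*,\ \|D\|\le1\},\qquad \Psi(D)=L(J+D).
\]
The set $\cK$ is complete in the metric given by $\|\cdot\|_2$. The function $\Psi$ is upper semicontinuous on $\cK$, since it is the infimum over $\delta>0$ of the continuous functions $\frac12\tau(\log((J+D)^2+\delta))$. Moreover, $\Psi\le\log2$ and $\Psi(0)=0$.

For matrices, $\det(J+D)$ is affine in each diagonal entry of $D$, so $\Psi$ attains its maximum at a symmetry. The next two lemmas replace this observation. The first is a case of the principle in \cite{BP}.

\begin{lemma}\label{variational}
For every $\eta>0$ there is an $a\in\cK$ such that the function
\[
\Phi(D)=\Psi(D)+\eta\|D+a\|_2^2
\]
attains its maximum on $\cK$.
\end{lemma}

\begin{proof}
Set $\Phi_0(D)=\Psi(D)+2\eta\|D\|_2^2$. For $n\ge1$ choose $D_n\in\cK$ with $\Phi_{n-1}(D_n)\ge\sup\Phi_{n-1}-\eta8^{-n}$, and set
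\[
\Phi_n(D)=\Phi_{n-1}(D)-\eta2^{-n}\|D-D_n\|_2^2.
\]
Since $\sup\Phi_n\ge\Phi_{n-1}(D_n)$, we have
\[
\sup\Phi_{n-1}-2\eta8^{-n}\le\Phi_n(D_{n+1})\le\sup\Phi_{n-1}-\eta2^{-n}\|D_{n+1}-D_n\|_2^2.
\]
Hence $\|D_{n+1}-D_n\|_2^2\le2\cdot4^{-n}$, and $D_n$ converges in $\cK$. The series of subtracted terms converges uniformly. By upper semicontinuity, $\lim D_n$ maximizes $\lim\Phi_n$. The latter function differs by a constant from $\Phi$ with $a=\sum_n2^{-n}D_n$.
\end{proof}

\begin{lemma}\label{maximum}
If $\eta<1/8$, then every maximizer $D$ of $\Phi$ is a symmetry, and $J+D$ is injective.
\end{lemma}

\begin{proof}
Since $\Phi(D)\ge\Phi(0)$, the number $\Psi(D)$ is finite. Therefore $J+D$ is injective, and the self-adjoint operator $G=(J+D)^{-1}$ satisfies $\tau(\log^+|G|)<\infty$. Suppose that $D^2\ne I$. Then $q=\EE_D([-r,r])\in\cA$ is nonzero for some $r<1$.

First we show that $\Gamma=qGq$ is bounded. Multiplying $(G^{-1}-D)^2=I$ by $G$ on both sides gives
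\[
G(I-D^2)G+GD+DG=I.
\]
With $w=(I-D^2)^{1/2}$ it follows that $(wGw+D)^2=w^2+D^2=I$. Thus $\|wGw\|\le2$. As $w$ has a bounded inverse on $\Ran q$, we get $\Gamma\in\cM$.

Next let $k\in q\cA$ be self-adjoint. For small real $t$ we have $D+tk\in\cK$ and
\[
J+D+tk=(I+N)(I+tk\Gamma)(J+D),\qquad N=tkGq^\perp.
\]
The operators $I+N$ and $I-N$ are inverse to each other and are conjugate under $2q-I$. Hence $L(I+N)=0$, and
\begin{align*}
0&\ge\Phi(D+tk)-\Phi(D)\\
&=t\,\tau\bigl(k(\Gamma+2\eta(D+a))\bigr)
+t^2\bigl(\eta\,\tau(k^2)-\tfrac12\tau(k\Gamma k\Gamma)\bigr)+O(t^3).
\end{align*}
Consequently,
\begin{equation}\label{variations}
\tau(k\Gamma)=-2\eta\,\tau(k(D+a)),\qquad \tau(k\Gamma k\Gamma)\ge2\eta\,\tau(k^2).
\end{equation}

Let $q=q_1+\dots+q_n$ be a partition into projections of $\cA$. Take $k=\sum\pm q_i$ in the inequality \eqref{variations} and average over the signs. This gives
\begin{equation}\label{pinch}
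\Bigl\|\sum_iq_i\Gamma q_i\Bigr\|_2^2\ge2\eta\,\tau(q).
\end{equation}
Under refinement of the partition, the maps $T\mapsto\sum q_iTq_i$ form a decreasing net of orthogonal projections in $L^2(\cM,\tau)$. So the operators in \eqref{pinch}, whose operator norms do not exceed $\|\Gamma\|$, converge in $\|\cdot\|_2$ to some $\Gamma_0\in q\cM q$. The limit commutes with every projection of $\cA$, and hence $\Gamma_0\in q\cA$ by maximality. Also $\tau(k\Gamma_0)=\tau(k\Gamma)$ for $k\in q\cA$. The equality in \eqref{variations} now yields $\Gamma_0=-2\eta q(D+a)$. Therefore
\[
2\eta\,\tau(q)\le\|\Gamma_0\|_2^2\le16\eta^2\tau(q),
\]
which is impossible for $\eta<1/8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Take $\eta=\eps/8$ and let $D$ maximize $\Phi$. By Lemmas \ref{maximum} and \ref{sum}, $Q=(I+D)/2\in\cA$ is a graph projection.

The operators $C=(J+D)/2$ and $S=(J-D)/2$ anticommute, and $C^2+S^2=I$. For $s>0$ and $\rho=(1-s)/(1+s)$ we have $J+\rho D=2(C+sS)/(1+s)$. Thus, by \eqref{C2},
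\[
(J+\rho D)^2=\frac{4(C^2+s^2S^2)}{(1+s)^2},\qquad S^2C^{-2}=X^*X\oplus XX^*.
\]
The operators $\log(I+s^2X^*X)$ and $\log(I+s^2XX^*)$ have the same trace. Hence
\begin{equation}\label{identity}
\Psi(\rho D)-\Psi(D)=\tau\bigl(\log(I+s^2X^*X)\bigr)-\log(1+s).
\end{equation}
On the other hand, $\Phi(\rho D)\le\Phi(D)$, so the left-hand side is at most
\[
\eta(1-\rho)\bigl(1+\rho+2\tau(Da)\bigr)\le4\eta(1-\rho)=\frac{\eps s}{1+s}\le\eps\log(1+s).
\qedhere
\]
\end{proof}

\begin{corollary}\label{finite:Ric}
Assume Hypothesis \ref{hyp} with $\bB,P\in\cM$, and let $0<\eps<1$. Then \eqref{Ric} has a solution affiliated with $\cM$ that satisfies \eqref{main}. For this solution
\begin{equation}\label{moments}
\begin{aligned}
\tau\bigl(\EE_{|X|}([t,\infty))\bigr)&\le\frac{2(1+\eps)}{t\log5},&&t>0,\\
\tau(|X|^p)&\le\frac{1+\eps}{2\cos(\pi p/2)},&&0<p<1.
\end{aligned}
\end{equation}
\end{corollary}

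\begin{proof}
Apply Theorem \ref{finite} to a maximal abelian subalgebra containing $\bB$, and use Theorem \ref{dictionary}. The first bound in \eqref{moments} follows from \eqref{main} with $s=2/t$. For the second, integrate \eqref{main} against $s^{-1-p}\,ds$ and use
\[
\int_0^\infty\frac{\log(1+s^2x^2)}{s^{1+p}}\,ds=\frac{\pi x^p}{p\sin(\pi p/2)},\qquad
\int_0^\infty\frac{\log(1+s)}{s^{1+p}}\,ds=\frac{\pi}{p\sin\pi p}.
\qedhere
\]
\end{proof}

The following example shows that \eqref{main} cannot be improved.

\begin{example}\label{free}
Let $\cM$ be the von Neumann algebra of the free product $\Z*(\Z/2\Z)$, and let $J$ be the symmetry given by the generator of order two. Let $\bB$ generate the subalgebra $\cA$ corresponding to $\Z$. Every group element outside $\Z$ has infinitely many conjugates under $\Z$, so $\cA$ is maximal abelian. For any affiliated solution we therefore have $D\in\cA$, and $\tau(D)=\tau(J)=0$ because $Q$ is equivalent to $P$. By freeness, $\tau((JD)^n)=0$ for $n\neq0$. Thus the spectral distribution of $JD$ is uniform on the circle, and $\Psi(\rho D)=L(I+\rho JD)=0$ for $|\rho|\le1$. By \eqref{identity}, every affiliated solution satisfies
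\[
\tau\bigl(\log(I+s^2X^*X)\bigr)=\log(1+s),\qquad s>0.
\]
In particular, the moment bounds in \eqref{moments} are sharp, and $\tau(|X|)=\infty$.
\end{example}

\begin{example}
Let $\Z^d$ act on a standard probability space by measure preserving maps. The essentially bounded covariant families $(T_\omega)$ of operators on $\ell^2(\Z^d;\C^m)$ form a von Neumann algebra with the faithful normal tracial state $\tau(T)=m^{-1}\mathbb E\tr T_\omega(0,0)$. If $\bB_\omega$ and $P_\omega$ are such families, Corollary \ref{finite:Ric} gives a covariant family $X_\omega$ that solves \eqref{Ric} almost surely. The first bound in \eqref{moments} controls the tail of the density of states of $|X_\omega|$.
\end{example}

\section{Semifinite Algebras and Point Spectrum}\label{sec:4}

We now build graph projections from finite pieces. Finiteness of a projection is understood relative to $\cM$. Recall that the supremum of two finite projections is finite, and that $F\cM F$ has a faithful normal tracial state if $F\ne0$ is finite.

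\begin{lemma}\label{extension}
Let $\cA$ be a maximal abelian subalgebra of a von Neumann algebra $\cM$, and let $P\in\cM$ be a projection. Let $S\le F$ be finite projections in $\cA$, with $S$ independent. Then there is an independent projection $S'\in\cA$ such that
\[
S\le S'\le F,\qquad \overline{\Ran PS'}=\overline{\Ran PF}.
\]
\end{lemma}

\begin{proof}
We may assume that $Z=F-S\ne0$. Let $R\le P$ be the projection onto $\overline{\Ran PS}$, and put $P'=P-R$. Then $P'S=0$. Let $P''\le Z$ be the projection onto $(\Ker P'Z)^\perp$. The algebra $Z\cA$ is maximal abelian in $Z\cM Z$. By Theorem \ref{finite} it contains a graph projection $q$ for $P''$ in the space $\Ran Z$. Hence $P'$ is injective on $\Ran q$, and the range of $P'q=P'P''q$ is dense in $\overline{\Ran P'Z}$.

Set $S'=S+q$. If $x\in\Ran S$, $y\in\Ran q$, and $P(x+y)=0$, then $P'y=0$. So $y=0$, and then $x=0$. Thus $S'$ is independent. Finally,
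\[
\overline{\Ran PS'}=\Ran R\oplus\overline{\Ran P'q}=\Ran R\oplus\overline{\Ran P'Z}=\overline{\Ran PF}.
\qedhere
\]
\end{proof}

\begin{theorem}\label{semifinite}
Let $\cM$ be a semifinite von Neumann algebra and let $\bB\in\cM$ be self-adjoint. The following are equivalent:
\begin{enumerate}
\item[(i)] for every projection $P\in\cM$, equation \eqref{Ric} has a solution affiliated with $\cM$;
\item[(ii)] the finite invariant projections in $\cM$ have supremum $I$.
\end{enumerate}
If these conditions hold and $V\ne0$, there are at least two affiliated solutions.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Let $E$ be the supremum in (ii). If $E\ne I$, choose a nonzero finite projection $P\le E^\perp$. An invariant graph projection $Q\in\cM$ is equivalent to $P$, so it is finite and nonzero. Then $Q\le E\le P^\perp$, which contradicts independence.

(ii)$\Rightarrow$(i). By separability there are finite invariant projections $F_m\uparrow I$. Choose a maximal abelian subalgebra $\cA$ containing $\bB$ and all $F_m$. Let $(x_j)$ and $(y_j)$ be dense sequences in $\fH_0$ and $\fH_1$, respectively. Call $(S,T)$ an \emph{admissible pair} if $S,T\in\cA$ are mutually orthogonal finite projections, $S$ is independent, and $T$ is co-independent. Start from any admissible pair $(S_0,T_0)$, for example $(0,0)$.

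Suppose that $(S_{n-1},T_{n-1})$ is admissible. The range of $PT_{n-1}^\perp$ is dense in $\fH_0$. The finite projections $(F_m\vee S_{n-1})T_{n-1}^\perp$ dominate $S_{n-1}$ and increase to $T_{n-1}^\perp$. Applying Lemma \ref{extension} to one of them with $m$ large, we obtain a finite independent projection $S_n\in\cA$ with
\[
S_{n-1}\le S_n\le T_{n-1}^\perp,\qquad \operatorname{dist}(x_j,\Ran PS_n)<1/n\quad(j\le n).
\]
The same argument with $P^\perp$ in place of $P$ gives a finite co-independent projection $T_n\in\cA$ with
\[
T_{n-1}\le T_n\le S_n^\perp,\qquad \operatorname{dist}(y_j,\Ran P^\perp T_n)<1/n\quad(j\le n).
\]
The pair $(S_n,T_n)$ is again admissible.

Let $Q=\sup S_n$. Then $Q^\perp\ge T_n$ for all $n$. So $\Ran PQ$ is dense in $\fH_0$, and $\Ran P^\perp Q^\perp$ is dense in $\fH_1$. This means that $Q^\perp\wedge P=0$ and $Q\wedge P^\perp=0$. Since $Q\in\cA$, Theorem \ref{dictionary} gives (i).

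Finally, let $V\ne0$, so that $P\notin\cA$. Let $E_0$ and $E_1$ be the largest projections of $\cA$ below $P$ and $P^\perp$, respectively. Then $F=F_m(I-E_0-E_1)\ne0$ for some $m$. Neither $P$ nor $P^\perp$ annihilates a nonzero projection of $F\cA$. Lemma \ref{extension} with $S=0$, applied first to $P$ and then to $P^\perp$, gives nonzero projections $q\le S'\le F$ in $\cA$ with $S'$ independent and $q$ co-independent. Both $(q,0)$ and $(0,q)$ are admissible. Starting from these pairs we get one solution with $Q\ge q$ and another with $Qq=0$.
\end{proof}

Taking $\cM=\cB(\fH)$, the algebra of all bounded operators, we obtain the following.

\begin{corollary}\label{pp}
Equation \eqref{Ric} is solvable for every orthogonal decomposition $\fH=\fH_0\oplus\fH_1$ iff the eigenvectors of $\bB$ span $\fH$.
\end{corollary}

For example, \eqref{Ric} is solvable whenever $A_0$ and $A_1$ have countable spectra and $V$ is compact, since $\spec(\bB)$ is then countable. For a general operator $\bB$, the problem reduces to its continuous subspace.

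\begin{theorem}\label{reduction}
Assume Hypothesis \ref{hyp}. Equation \eqref{Ric} is solvable iff $E_c=S+T$, where $S$ and $T$ are invariant projections, $S$ is independent, and $T$ is co-independent.
\end{theorem}

\begin{proof}
Given an invariant graph projection $Q$, take $S=E_cQ$ and $T=E_cQ^\perp$.

Conversely, given $S$ and $T$, put
\[
\fL_0=E_p(\fH_0\cap\Ker S),\qquad \fL_1=E_p(\fH_1\cap\Ker T).
\]
For $x\in\fH_0\cap\Ker S$ and $y\in\fH_1\cap\Ker T$ we have $(E_px,E_py)=(x,y)=0$. Thus $\fL_0\perp\fL_1$. Apply Corollary \ref{pp} in $\Ran E_p$ to the subspace $\overline{\fL_0}$. This gives an invariant projection $Q'\le E_p$ with
\[
\Ran Q'\cap\fL_1=\{0\},\qquad \Ker Q'\cap\fL_0=\{0\}.
\]
Set $Q=S+Q'$. If $y\in\fH_1\cap\Ran Q$, then $E_py\in\Ran Q'\cap\fL_1$. Hence $y\in\fH_1\cap\Ran S=\{0\}$. In the same way, $\fH_0\cap\Ker Q\subset\fH_0\cap\Ran T=\{0\}$.
\end{proof}

The next statement explains why unbounded solutions have to be admitted.

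\begin{proposition}\label{bounded}
Equation \eqref{Ric} has a bounded solution for every orthogonal decomposition of $\fH$ iff $\spec(\bB)$ is a finite set.
\end{proposition}

\begin{proof}
\emph{``If'' part.} By Lemma \ref{sum} it suffices to prove the following claim. For every symmetry $J$ on $\fK_1\oplus\dots\oplus\fK_m$ there is a block diagonal symmetry $D$ such that $J+D$ has a bounded inverse. For $m=1$ take $D=J$. For $m>1$ write $J=(J_{ij})_{i,j=1,2}$ with respect to $\fK_1\oplus\fK_1^\perp$. Put $D_1=\sgn J_{11}$, where $\sgn0=1$. Then $J_{11}+D_1$ has a bounded inverse. Consider
\[
J'=J_{22}-J_{21}(J_{11}+D_1)^{-1}J_{12}.
\]
For $y\in\fK_1^\perp$ and $x=-(J_{11}+D_1)^{-1}J_{12}y$ we have $J(x\oplus y)=(-D_1x)\oplus J'y$. So the self-adjoint operator $J'$ is isometric, that is, a symmetry. By induction, $J'+D'$ has a bounded inverse for some block diagonal symmetry $D'$. This operator is the Schur complement of $J_{11}+D_1$ in $J+(D_1\oplus D')$, and the claim follows.

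\emph{``Only if'' part.} Suppose that $\spec(\bB)$ is infinite. By Corollary \ref{pp} we may assume that it is pure point. Choose disjoint sets $\Delta_n$ consisting of $n$ eigenvalues each, and a unit eigenvector $e_\lambda$ for each of these eigenvalues. Let $\fH_0$ be spanned by the vectors $n^{-1/2}\sum_{\lambda\in\Delta_n}e_\lambda$, $n\ge1$. If $Q$ is an invariant graph projection, then $\EE_\bB(\Delta_n)$ commutes with $P$ and $Q$. So $Q\EE_\bB(\Delta_n)$ has rank one. Its range is spanned by a unit eigenvector $g$ of $\bB$, and $\|Pg\|^2\le1/n$. Since $g$ lies in the graph of $X$ and $n$ is arbitrary, $X$ is unbounded.
\end{proof}

\section{Continuous Spectrum}\label{sec:5}

Hypothesis \ref{hyp} is in force in this section. Let $E$ be a spectral projection of $\bB$. Denote by $\cP(E)$ the set of invariant projections $S\le E$. In the strong operator topology it is completely metrizable. For $\xi\in\Ran E$ and $\delta>0$, the set
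\[
\cO(\xi,\delta)=\{S\in\cP(E)\mid \|S(h-\xi)\|<\delta\ \text{for some } h\in\fH_0\}
\]
is open. A projection $S\in\cP(E)$ is independent iff it belongs to $\cO(\xi,1/n)$ for all $n$ and all $\xi$ in a countable dense subset of $\Ran E$. Thus the independent projections form a $G_\delta$ set, and so do the co-independent ones. Since $S\mapsto E-S$ is a homeomorphism, Baire's theorem gives the following.

\begin{lemma}\label{Baire}
Suppose that the independent projections and the co-independent projections are both dense in $\cP(E)$. Then there is an independent $S\in\cP(E)$ such that $E-S$ is co-independent.
\end{lemma}

Represent $\bB|_{\Ran E}$ as multiplication by $\lambda$ in $\int^\oplus\fK_\lambda\,d\mu(\lambda)$. Here $\mu$ is a probability measure, and $\fK_\lambda\subset\ell^2$ is spanned by the first $m(\lambda)\in\{1,2,\dots,\infty\}$ coordinate vectors $e_j$. For $h\in\fH$ we write $h(\lambda)$ for the fibers of $Eh$, and we set
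\[
\kappa(h)=\int\sum_j2^{-j}|(h(\lambda),e_j)|^2\,d\mu(\lambda).
\]

\begin{lemma}\label{escape}
Suppose that there are $h_n\in\fH_0$ such that $\kappa(h_n)\to0$ and $\|h_n(\lambda)\|$ converges in measure to a function that is positive almost everywhere. Then the independent projections are dense in $\cP(E)$. The same holds for $\fH_1$ and the co-independent projections.
\end{lemma}

\begin{proof}
Multiply $h_n$ by $(\kappa(h_n)+1/n)^{-1/4}$ and pass to a subsequence. Then, for almost every $\lambda$, we have $\|h_n(\lambda)\|\to\infty$ while each coordinate of $h_n(\lambda)$ tends to zero.

By Baire's theorem it suffices to show that every $\cO(\xi,\delta)$ is dense. The elements of $\cP(E)$ are the measurable fields of projections $S(\lambda)$. Fields of finite rank are dense, as one sees by projecting onto the span of the vectors $S(\lambda)e_j$ with $j\le\min(k,m(\lambda))$ and letting $k\to\infty$. So let $S(\lambda)$ have finite rank.

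Let $\Pi_n(\lambda)$ be the projection onto the span of $h_n(\lambda)-\xi(\lambda)$. After normalization these vectors tend weakly to zero. Hence $\|\Pi_n(\lambda)S(\lambda)\|\to0$ almost everywhere. It follows that the projection $S_n(\lambda)$ onto the range of $(I-\Pi_n(\lambda))S(\lambda)$ tends to $S(\lambda)$ in norm. By dominated convergence, $S_n\to S$ strongly. Since $S_n(h_n-\xi)=0$, we have $S_n\in\cO(\xi,\delta)$.
\end{proof}

\begin{theorem}\label{symmetric}
Suppose that the commutant of $\{\bB,P\}$ contains a unital copy of the $*$-algebra of $n\times n$ matrices for every $n$. Then \eqref{Ric} is solvable. In particular, the orthogonal sum of countably infinitely many copies of any Riccati equation is solvable.
\end{theorem}

\begin{proof}
Let $E_0$ and $E_1$ be the largest spectral projections of $\bB$ below $P$ and $P^\perp$, respectively. Put $E=I-E_0-E_1$. All three commute with $P$. If $E=0$, then $X=0$ is a solution, so assume that $E\ne0$.

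Let $(f_k)$ be an orthonormal basis of $E\fH_0$. By the maximality of $E_1$, for almost every $\lambda$ some $f_k(\lambda)$ is nonzero. Choose $\omega_k\in[0,1]$ independently and uniformly. By Fubini's theorem, the vector $h=\sum2^{-k}\omega_kf_k\in\fH_0$ almost surely satisfies $h(\lambda)\neq0$ for almost every $\lambda$. Fix such an $h$.

The matrix units of the $n$th copy are decomposable. They identify almost every fiber with a space $\C^n\otimes\fK'_\lambda$ on which a matrix $u$ acts as $u\otimes I$. For vectors $x=(x_a)$ and $y=(y_b)$ in this space, integration over the unitary group gives
\[
\int_{U(n)}|((u\otimes I)x,y)|^2\,du=\frac1n\sum_{a,b}|(x_a,y_b)|^2\le\frac1n\|x\|^2\|y\|^2.
\]
So there is a unitary $u_n$ in the commutant with $\kappa(u_nh)\le\|h\|^2/n$. The vectors $h_n=u_nh$ lie in $\fH_0$, and $\|h_n(\lambda)\|=\|h(\lambda)\|$. The same construction works in $\fH_1$.

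Lemmas \ref{escape} and \ref{Baire} give an independent $S\in\cP(E)$ with $E-S$ co-independent. Then $E_0+S$ is an invariant graph projection.
\end{proof}

The next two theorems require no symmetries. Put $\bA=A_0\oplus A_1$.

\begin{theorem}\label{scattering}
Suppose that the strong limit $W=\lim_{t\to\infty}e^{it\bB}e^{-it\bA}$ exists on the absolutely continuous subspace of $\bA$, and that $\bB$ has no singular continuous spectrum. Suppose also that the absolutely continuous parts of $A_0$ and $A_1$ both have infinite multiplicity almost everywhere with respect to the spectral measure of $\bB|_{\Ran E_c}$. Then \eqref{Ric} is solvable.
\end{theorem}

\begin{proof}
Take $E=E_c$; by Corollary \ref{pp} we may assume that $E\ne0$. The operator $W$ maps the absolutely continuous subspace of $A_0$ isometrically onto an invariant subspace of $\Ran E$, and it intertwines $A_0$ with $\bB$. Almost all fibers of that subspace are therefore infinite-dimensional. Choose vectors $\psi_n=Wf_n$ in it, with $f_n\in\fH_0$, such that $(\psi_n(\lambda))_n$ is orthonormal for almost every $\lambda$. Then $\kappa(\psi_n)\to0$.

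For $t_n$ large enough, the vector $h_n=e^{-it_n\bA}f_n\in\fH_0$ satisfies $\|h_n-e^{-it_n\bB}\psi_n\|<1/n$. Hence $\kappa(h_n)\to0$ and $\|h_n(\lambda)\|\to1$ in measure. The same applies to $\fH_1$. Now use Lemmas \ref{escape} and \ref{Baire} and Theorem \ref{reduction}.
\end{proof}

\begin{remark}
Boundedness of the operators is used here only to pass from a reducing graph subspace to \eqref{Ric}. For unbounded operators the proof still gives a reducing graph subspace. By Agmon's results \cite{Agmon}, it applies to the two-channel Schr\"odinger operator $-\Delta+v(x)$ in $L^2(\R^d;\C^2)$, $d\ge2$, with any bounded Hermitian potential $v(x)=O(|x|^{-1-\delta})$, $\delta>0$.
\end{remark}

\begin{theorem}\label{rankone}
Let $V=(\,\cdot\,,v_1)v_0$, where $v_j\in\fH_j$ generates an infinite-dimensional cyclic subspace for $A_j$, $j=0,1$. Then \eqref{Ric} is solvable.
\end{theorem}

\begin{proof}
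The sum of the two cyclic subspaces reduces $\bB$ and $P$, and on its complement $P$ is invariant. So we may assume that $v_0$ and $v_1$ are cyclic. Then $\spec(A_0)$ has an accumulation point $\lambda_0$. Let $\Delta$ be an open interval containing $\lambda_0$. We claim that $\EE_\bB(\R\setminus\Delta)$ is independent.

Let $y\in\fH_1$ satisfy $\EE_\bB(\Delta)y=0$. The function $(\bB-z)^{-1}y=u_0(z)\oplus u_1(z)$ extends analytically to the connected set $(\C\setminus\R)\cup\Delta$. With $\phi(z)=(u_1(z),v_1)$ we have
\[
(A_0-z)u_0(z)=-\phi(z)v_0,\qquad (A_1-z)u_1(z)+(u_0(z),v_0)v_1=y.
\]
If $\phi\not\equiv0$, then $((A_0-z)^{-1}v_0,v_0)$ extends meromorphically across $\Delta$. This is impossible, since $v_0$ is cyclic and $\lambda_0\in\Delta$. Thus $\phi\equiv0$ and $u_0\equiv0$. It follows that $((A_1-z)^{-1}y,v_1)=0$ for nonreal $z$, and so $y=0$. This proves the claim.

For $S\in\cP(E_c)$, the independent projections $S\EE_\bB(\R\setminus\Delta)$ tend to $S$ as $\Delta$ shrinks to $\lambda_0$. By symmetry, the co-independent projections are dense as well. Apply Lemma \ref{Baire} and Theorem \ref{reduction}.
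\end{proof}

Theorem \ref{rankone} covers every bounded Jacobi matrix on $\ell^2(\Z)$ with nonzero off-diagonal entries, decomposed into two half-lines.

\section{Obstructions to Solvability}\label{sec:6}

We can now determine the algebras in which solvability is automatic.

\begin{theorem}\label{classification}
For a von Neumann algebra $\cM$ on $\fH$ the following are equivalent:
\begin{enumerate}
\item[(i)] every Riccati equation with coefficients in $\cM$ has a closed densely defined solution;
\item[(ii)] $\cM$ has no nonzero direct summand of type $\mathrm I_\infty$ whose commutant is finite.
\end{enumerate}
\end{theorem}

\begin{proof}
(ii)$\Rightarrow$(i). Let $Z$ be the central projection of the finite type I part of the commutant $\cM'$. The algebra $Z\cM$ is of type I and has finite commutant. By (ii) it is finite, so Corollary \ref{finite:Ric} applies in $\Ran Z$. The algebra $Z^\perp\cM'$ has no finite type I summand. Its identity is therefore a sum of $n$ equivalent projections for every $n$ (see \cite[Chapter 6]{KR}), and Theorem \ref{symmetric} applies in $\Ran Z^\perp$. The sum of the two graph projections gives a solution.

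(i)$\Rightarrow$(ii). If (ii) fails, then $\cM$ has a summand unitarily equivalent to
\[
L^\infty(\Omega)\,\overline\otimes\,\cB(L^2(0,1))\otimes I_{\C^m}
\quad\text{on}\quad L^2(\Omega\times(0,1);\C^m),
\]
where $\Omega$ is a standard probability space and $m<\infty$. On this summand, let $\bB$ be multiplication by a Borel injection of $\Omega\times(0,1)$ into $[1,2]$. Let $P$ be averaging over the second variable. On the complement put $\bB=P=0$.

Any invariant projection $Q$ acts on the summand as multiplication by a matrix function. Its fibers $Q(\omega)$ in $L^2((0,1);\C^m)$ thus have rank $0$ or $\infty$, whereas $P(\omega)$ has rank $m$. By Lemma \ref{sum}, almost every $P(\omega)+Q(\omega)-I$ has a nontrivial kernel. Hence so does $P+Q-I$, and there is no solution.
\end{proof}

This obstruction is a count of dimensions. One might hope that a more refined index would decide solvability for every $\bB$. Our last theorem excludes any criterion that depends on $P$ in a Borel way. We give the set of all projections the strong operator topology.

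\begin{theorem}\label{analytic}
Let $\bB$ have simple and purely continuous spectrum. The set of projections $P$ for which \eqref{Ric} is solvable is complete analytic. In particular, it is not a Borel set.
\end{theorem}

\begin{proof}
The pairs $(P,Q)$ such that $Q$ is invariant and $P+Q-I$ has dense range form a $G_\delta$ set. By Lemma \ref{sum}, the set in question is its image under $(P,Q)\mapsto P$, and so it is analytic.

Let $\Sigma$ be the set of finite sequences of positive integers. A \emph{tree} is a nonempty subset of $\Sigma$ closed under taking initial segments. The trees with an infinite branch form a complete analytic subset of $\{0,1\}^\Sigma$ \cite[Theorem 27.1]{Kechris}. We construct a continuous map $\cT\mapsto P_\cT$ such that the equation for $P_\cT$ is solvable iff the tree $\cT$ has an infinite branch.

By the isomorphism theorem for nonatomic standard measure spaces, we may assume that
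\[
\fH=\bigoplus_{\sigma\in\Sigma}L^2(0,1)
\]
and that the invariant projections are the multiplications by indicator functions. Write $\fH=\fH_e\oplus\fH_o$ according to the parity of the length of $\sigma$. Let $\fR\subset L^2(0,1)$ be the closed span of the indicators of the intervals $(2^{-n},2^{1-n})$, $n\ge1$. Every set of positive measure meets one of these intervals in positive measure. It therefore supports a nonzero function orthogonal to $\fR$. Fix an isometry $W$ of $L^2(0,1)$ into $\fR$ and a unit vector $e\in\fR$.

Adjoin an index $*$, regarded as the predecessor of the empty sequence $\varnothing$, and attach the space $\C$ to it. For $f_*\in\C$ put $Wf_*=f_*e$. Let $a_\sigma=\prod_i4^{-\sigma_i}$. These weights are summable and decrease when $\sigma$ is extended. Denoting the predecessor of $\sigma$ by $\sigma^-$, define a bounded operator $N$ on $\C\oplus\fH$ by
\[
(Nf)_\sigma=a_\sigma Wf_{\sigma^-}\quad(\sigma\in\cT),\qquad (Nf)_\sigma=0\quad\text{otherwise}.
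\]
The operator $Y=N+N^*$ maps each of the spaces $\fH_e$ and $\C\oplus\fH_o$ into the other. Let $P_\cT$ be the projection in $\fH$ onto
\[
\fH_0=\{f\oplus Yf\mid f\in\fH_e,\ (f_\varnothing,e)=0\}.
\]
The condition on $f$ says that $(Yf)_*=0$. Since the weights are summable, $Y$ and $P_\cT$ depend on $\cT$ continuously in norm. The orthogonal complement of $\fH_0$ in $\fH$ is
\[
\fH_1=\{(-Y(c\oplus g))\oplus g\mid c\in\C,\ g\in\fH_o\},
\]
and this parametrization is injective.

Every invariant projection has the form $Q=(I-Z_e)\oplus Z_o$, where $Z_e$ and $Z_o$ are multiplications by indicators in $\fH_e$ and $\fH_o$. Put $Z=I_\C\oplus Z_e\oplus Z_o$. The vectors of $\fH_0\cap\Ker Q$ correspond to the $f\in\Ran Z_e$ with $ZYf=0$. The vectors of $\fH_1\cap\Ran Q$ correspond to the $c\oplus g\in\C\oplus\Ran Z_o$ with $ZY(c\oplus g)=0$. Hence $Q$ is a graph projection iff $ZY$ is injective on $\Ran Z$.

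Suppose that $ZY$ is injective on $\Ran Z$. Call $\sigma$ \emph{active} if $Z$ is nonzero on the summand with index $\sigma$. The sequence $\varnothing$ is active, for otherwise $ZY$ would annihilate $\C$. Let $\sigma\in\cT$ be active. Choose a nonzero $f\in\Ran Z$ in that summand, orthogonal to $\fR$. Then $N^*f=0$, and so $ZNf\ne0$. Thus $\sigma$ has an active immediate successor in $\cT$. It follows that $\cT$ has an infinite branch.

Conversely, let $\varnothing=\sigma^0,\sigma^1,\dots$ be an infinite branch of $\cT$. Let $Z$ be the projection onto the sum of $\C$ and the summands indexed by this branch. Suppose that $f\in\Ran Z$ and $ZYf=0$. Write $f_{-1}=f_*$ and $f_k=f_{\sigma^k}$. Then
\[
a_{\sigma^k}Wf_{k-1}+a_{\sigma^{k+1}}W^*f_{k+1}=0,\qquad k\ge0.
\]
Hence $\|f_{k+1}\|\ge\|f_{k-1}\|$ for all $k\ge0$. Since $\|f_k\|\to0$, we get $f=0$. The corresponding $Q$ is therefore an invariant graph projection.
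\end{proof}

\end{document}
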